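\documentclass{amsart}
\usepackage{amssymb, tikz}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\R}{{\bf R}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\s}{{\mathcal S}}
\newcommand{\p}[1]{{\mathcal P}_{#1}}

\tikzset{over/.style={line width=1.6pt}}

\title{On the Fibres of the Short-Circuit Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

We give a short proof of the Markov-type theorem of Mostovoy and Stanford,
which says when two pure braids have the same short-circuit closure. The
inverse of the closure map is read off a knot diagram, and its invariance
follows from one lemma about redrawing a single arc.


\section{The short-circuit map and its fibres.}

We work in the piecewise linear category. Let $\p{m}$ be the pure braid group
on $m$ strands. Braids lie in $\R^2\times[0,1]$ and have their ends over the
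points $1,\ldots,m$ of the $x$-axis. Only the order of these points matters,
and we let them slide along the axis when convenient. In a product of braids
the left factor is on top.

Let $m$ be odd. The points $1,\ldots,m$ cut the axis into the arcs
\[ e_0=(-\infty,1],\quad e_1=[1,2],\quad\ldots,\quad e_{m-1}=[m-1,m],\quad
e_m=[m,\infty). \]
Write $E^T$ for the union of the even arcs and $E^B$ for the union of the odd
ones. The {\em short-circuit closure} of $b\in\p{m}$ is the long knot
\[ \s(b)=(E^T\times\{1\})\ \cup\ b\ \cup\ (E^B\times\{0\}), \]
oriented from $e_0$ to $e_m$. (In \cite{MS} the first ray is turned upwards and
the last one downwards, which makes no difference.) Two vertical strands added
on the right of $b$ only put a zigzag into the last ray. So we obtain a map
$\s:\p{\infty}\to\K$ from the union of the groups $\p{m}$ to the set of isotopy
classes of long knots or, equivalently, of oriented knots.

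\subsection{The Markov-type theorem.}

Let $A_{i,j}=A_{j,i}$ be the standard generator of $\p{\infty}$ that links the
strands $i$ and $j$, and let $\phi_i$ be the homomorphism that replaces the
$i$th strand by two parallel copies. The braids
\[ A_{i,i+1}\quad\text{and}\quad\phi_i(A_{i,j}),\quad j\neq i, \]
with $i$ even generate a subgroup $H^T$ of $\p{\infty}$; those with $i$ odd
generate a subgroup $H^B$.

For even $i$, a factor $A_{i,i+1}^{\pm1}$ on top of $b$ is removed from the
closure by untwisting the arc $e_i$. In a factor $\phi_i(A_{i,j})^{\pm1}$ on top
of $b$, the two parallel strands together with $e_i$ form a narrow finger. It
can be retracted along itself to the top of $b$, after which the other strands
of this factor can be straightened. The same holds at the bottom for odd $i$.
Hence $\s$ is constant on each double coset $H^TbH^B$.

\begin{theorem}[{\cite[Theorem 2]{MS}}]\label{thm:main}
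The map $H^T\backslash\p{\infty}/H^B\to\K$ induced by $\s$ is a bijection.
\end{theorem}

The model for this statement is Birman's theorem on plats \cite{B2}. The proof
sketched in \cite{MS} has two stages. First, a generic family of height
functions is modified until an isotopy of knots becomes an isotopy through Morse
knots. Then strips are attached to the maxima and minima, and their collisions
during this isotopy are translated into braids. The version for string links in
\cite[Section 12.4]{CDM} also goes through Morse position. Another route starts
from the stable equivalence of bridge positions \cite{Ha,Z}; to arrive at
explicit subgroups one then needs generators for Hilden's group \cite{Hi} or its
pure version \cite{T}. None of these results is used below, and neither are the
theorems of \cite{MS} on the bridge number and on Vassiliev invariants, which we
do not discuss.

Several of our ingredients have appeared before. Morton \cite{Mo} proved
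Markov's theorem for closed braids by choosing overpasses on a diagram and
checking the Reidemeister moves. Closest in plan is Ozawa's paper \cite{O} on
bridge positions of handlebody-knots, where the Reidemeister moves are realized
by stabilizations and Morse isotopies. Redrawing one bridge of a diagram is a
classical operation; the wave moves of \cite{NO} are of this kind. Finally, the
idea in Lemma~\ref{lemma:marks} of carrying a stabilization along the knot comes
from the moving of humps in \cite{MS}.

What shortens the proof is that redrawing {\em one} arc can be expressed
directly in the generators of $H^T$ or $H^B$ (Section~\ref{s:arc}), and that
this operation accounts both for moving a stabilization and for all three
Reidemeister moves (Section~\ref{s:inverse}).

\subsection{Standard facts.}

All homeomorphisms and isotopies of the plane are assumed to have compact
support; recall that every such homeomorphism is isotopic to the identity. A
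{\em diagram} is a diagram of a long knot which coincides with the $x$-axis,
oriented from left to right, outside a compact set. We use two classical
theorems.

The first is Artin's description of $\p{m}$, see \cite{B1}. This group is
generated by the $A_{i,j}$, and it is isomorphic to the group of homeomorphisms
of the plane fixing $1,\ldots,m$, taken up to isotopy fixing these points.
Namely, given such a homeomorphism $h$, choose an isotopy $h_z$ with $h_0=h$ and
$h_1={\rm id}$; the $j$th strand of the corresponding braid consists of the
points $(h_z^{-1}(j),z)$. We denote this braid also by $h$. With this convention
the product of braids is the composition of maps.

The second is Reidemeister's theorem \cite{R} in its form for long knots, see
\cite[Chapter 1]{CDM}: two diagrams represent the same element of $\K$ if and
only if they are related by isotopies of the plane and the three Reidemeister
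moves.


\section{Braids that move only one arc.}\label{s:arc}

\begin{lemma}\label{lemma:arc}
Let $m$ be odd and let $h$ be a homeomorphism of the plane fixing $1,\ldots,m$.
If $h(e_i)=e_i$ for all even $i$ with at most one exception, then $h\in H^T$. If
this holds for all odd $i$ with at most one exception, then $h\in H^B$.
\end{lemma}

\begin{proof}
Choose an even $k$, $0\leqslant k<m$, such that $h(e_i)=e_i$ for all even
$i\neq k$. Each of these arcs sweeps out a ribbon
$\bigcup_z h_z^{-1}(e_i)\times\{z\}$. The ribbons are disjoint, and each meets
the braid only in the strands that bound it.

If $i>0$, slide the strand $i+1$ across its ribbon until it is close to the
strand $i$. It then winds around the strand $i$ a whole number of times, and we
push this winding to the top, where it becomes a power of $A_{i,i+1}$. If $i=0$,
slide the first strand across its infinitely wide ribbon so far to the left that
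it becomes vertical and is separated from all the other strands.

Thus, up to factors from $H^T$, the braid $h$ is obtained from some pure braid
$c$ in one of two ways:
\begin{itemize}
\item if $k=0$, by doubling all strands of $c$ except the first;
\item if $k>0$, by doubling all strands of $c$ except the two that become the
strands $k$ and $k+1$, and adding a vertical strand on the left.
\end{itemize}
Both operations are homomorphisms, so it suffices to see that they send each
standard generator $A_{r,s}$, $r<s$, into $H^T$. If neither of the strands $r,s$
is doubled, the image is $A_{k,k+1}$. If exactly one is doubled, the image is
$\phi_i(A_{i,j})$ for some even $i$ and some $j$. If both are doubled, the image
is a product of two braids of this last form, since $\phi_s(A_{r,s})$ is the
product of $A_{r,s}$ and $A_{r,s+1}$.

For the odd arcs the argument is the same, with the ray $e_m$ and the last
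strand in place of the ray $e_0$ and the first strand.
\end{proof}


\section{The inverse of the short-circuit map.}\label{s:inverse}

A {\em marking} of a diagram is an odd number of points $p_1,\ldots,p_m$,
distinct from the crossings and numbered along the diagram, which cut it into
arcs $a_0,\ldots,a_m$ so that at every crossing an even arc passes over an odd
one. We call the even arcs {\em overpasses} and the odd arcs {\em underpasses};
an arc need not contain any crossing.

The passages through the crossings divide a diagram into {\em edges}. Each end
of an edge is of type ``over'' or ``under'', where we count the beginning of the
diagram as ``over'' and its end as ``under''. A set of points is a marking
exactly when it has an odd number of points on each edge with ends of different
types, and an even number on every other edge. So markings exist, and any two
markings of a diagram are related by sliding marks along the edges and by
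inserting or deleting pairs of marks on an edge.

Let $D$ be a marked diagram. Its overpasses are simple and pairwise disjoint,
and so are its underpasses. Either system of arcs can therefore be put in
standard position by an isotopy of the plane: shrink each bounded arc along
itself to a short segment, pull the unbounded arc back along itself into the
axis, and move the segments to their places. This gives homeomorphisms $f$ and
$g$ with $f(j)=g(j)=p_j$ for $j=1,\ldots,m$ and
\[ f(e_i)=a_i\ \text{ for $i$ even},\qquad g(e_i)=a_i\ \text{ for $i$ odd}. \]
Then $f^{-1}g\in\p{m}$, and we set
\[ \beta(D)=H^T\,f^{-1}g\,H^B\ \in\ H^T\backslash\p{\infty}/H^B. \]

We say that two marked diagrams differ by {\em redrawing an arc} if they have
the same marks and all their arcs but at most one coincide.

\begin{lemma}\label{lemma:redraw}
The double coset $\beta(D)$ does not depend on the choice of $f$ and $g$. It is
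unchanged by redrawing an arc and by isotopies of the plane.
\end{lemma}

\begin{proof}
Let $D'$ be equal to $D$ or differ from it by redrawing an arc, and let $f',g'$
be chosen for $D'$. By Lemma~\ref{lemma:arc} we have $f^{-1}f'\in H^T$ and
$g^{-1}g'\in H^B$. Hence
\[ f'^{-1}g'=(f^{-1}f')^{-1}\,(f^{-1}g)\,(g^{-1}g') \]
lies in the same double coset as $f^{-1}g$. For the image of $D$ under a
homeomorphism $h$ we can use $hf$ and $hg$, which give the same braid as $f$
and $g$.
\end{proof}

\begin{lemma}\label{lemma:marks}
The double coset $\beta(D)$ does not depend on the marking.
\end{lemma}

\begin{proof}
Sliding marks along the edges is realized by an isotopy of the plane. So we only
have to show that inserting a pair of marks on an edge does not change $\beta$,
and we may choose where on this edge to insert it.

Consider first the last edge. Insert the pair on the axis, to the right of the
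old marks, of the points $1,\ldots,m$, and of the supports of $f$ and $g$. The
same $f$ and $g$ serve for the new marking, if we let the two new strands end at
the two new marks. These strands are vertical and lie to the right of all the
others, so the element $f^{-1}g$ of $\p{\infty}$ is the same as before.

It remains to show that inserting the pair on two consecutive edges gives the
same double coset. Suppose that, between these edges, the diagram passes under a
crossing. Insert the pair just before the crossing, so that it bounds a short
overpass. Take an isotopy, supported in a small disc around the crossing, that
maps the lower strand to itself and slides the short overpass to the other side.
It drags the upper strand along, see Figure~\ref{f:slide}. Now redraw the
overpass containing the upper strand in its old position. The result is $D$ with
the pair inserted on the next edge, and by Lemma~\ref{lemma:redraw} neither step
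has changed $\beta$. If the diagram passes over the crossing, exchange the roles
of overpasses and underpasses.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=.8]
\draw (-1.7,0)--(-.17,0) (.17,0)--(1.9,0);
\draw[over] (-1.1,0)--(-.5,0) (0,-1)--(0,1);
\fill (-1.1,0) circle (3pt) (-.5,0) circle (3pt);
\node at (2.6,0) {$\to$};
\begin{scope}[xshift=5cm]
\draw (-1.7,0)--(1.33,0) (1.67,0)--(2,0);
\draw[over] (.4,0)--(1,0)
  (0,-1)--(0,-.5)--(1.5,-.5)--(1.5,.5)--(0,.5)--(0,1);
\fill (.4,0) circle (3pt) (1,0) circle (3pt);
\end{scope}
\node at (7.65,0) {$\to$};
\begin{scope}[xshift=10cm]
\draw (-1.7,0)--(-.17,0) (.17,0)--(1.9,0);
\draw[over] (.4,0)--(1,0) (0,-1)--(0,1);
\fill (.4,0) circle (3pt) (1,0) circle (3pt);
\end{scope}
\end{tikzpicture}
\caption{An isotopy followed by redrawing an arc. Overpasses are
thick.}\label{f:slide}
\end{figure}

\begin{lemma}\label{lemma:moves}
The double coset $\beta(D)$ is unchanged by the Reidemeister moves.
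\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:marks} we are free to choose the markings. We say which
parts of the strands inside the disc of the move belong to overpasses and which
to underpasses, and complete the markings outside the disc in the same way for
both diagrams. In each case the move becomes, up to an isotopy of the plane, the
redrawing of one overpass (Figure~\ref{f:moves}), so that
Lemma~\ref{lemma:redraw} applies.

For the first move, put a mark on the loop of the kink. It cuts the strand into
two simple halves, one in an overpass and one in an underpass. The second half
does not separate the disc, so the first can be redrawn to meet it only at the
mark. This removes the kink.

For the second move, let the upper strand lie in an overpass and the lower
strand in an underpass. The move redraws the upper strand.

For the third move, let the top strand lie in an overpass and the bottom strand
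in an underpass. On the middle strand put two marks close to its crossing with
the bottom strand, so that they bound a short overpass and the rest of the
middle strand lies in underpasses. The move redraws the top strand on the other
side of this short overpass.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=.9]
\draw (0,0)--(.55,0) (.85,0)--(1.4,0);
\draw[over] (-1.3,0)--(-1,.6)--(.7,.6)--(.7,-.5)--(0,-.5)--(0,0);
\draw[over,dashed] (-1.3,0)--(0,0);
\fill (0,0) circle (2.7pt);
\begin{scope}[xshift=4.3cm]
\draw (-1.3,0)--(-.65,0) (-.35,0)--(.35,0) (.65,0)--(1.3,0);
\draw[over] (-1.3,.6)--(-.5,.6)--(-.5,-.5)--(.5,-.5)--(.5,.6)--(1.3,.6);
\draw[over,dashed] (-.5,.6)--(.5,.6);
\end{scope}
\begin{scope}[xshift=8.7cm]
\draw (-1,1)--(-.77,.77) (-.53,.53)--(-.12,.12) (.12,-.12)--(1,-1);
\draw (-1,-1)--(.53,.53) (.77,.77)--(1,1);
\draw[over] (-.28,-.28)--(.28,.28);
\fill (-.28,-.28) circle (2.7pt) (.28,.28) circle (2.7pt);
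\draw[over] (-1.5,0)--(-1.2,.65)--(1.2,.65)--(1.5,0);
\draw[over,dashed] (-1.5,0)--(-1.2,-.65)--(1.2,-.65)--(1.5,0);
\end{scope}
\end{tikzpicture}
\caption{The Reidemeister moves. The new position of the overpass is
dashed.}\label{f:moves}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lemma:redraw}--\ref{lemma:moves} and Reidemeister's theorem,
$\beta$ is a well-defined map $\K\to H^T\backslash\p{\infty}/H^B$. We check that
it is inverse to the map induced by $\s$.

Represent a braid in $\p{m}$, $m$ odd, by a homeomorphism $h$ such that $h(E^B)$
is in general position with respect to $E^T$. The map $(p,z)\mapsto(h_z(p),z)$
makes the strands of the braid vertical, fixes $E^T\times\{1\}$ and takes
$E^B\times\{0\}$ to $h(E^B)\times\{0\}$. Looking from above, we see that
$\s(h)$ has the diagram
\[ D_h=E^T\cup h(E^B), \]
in which $E^T$ passes over $h(E^B)$. This diagram is marked by the points
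$1,\ldots,m$, and we can take $f={\rm id}$ and $g=h$ for it. Therefore
$\beta(\s(h))=H^ThH^B$.

Conversely, let $D$ be any marked diagram, with homeomorphisms $f$ and $g$. Then
$f^{-1}(D)=D_{f^{-1}g}$, so $D$ represents the knot $\s(f^{-1}g)$. Thus
$\s(\beta(D))$ is the knot represented by $D$.
\end{proof}


\end{document}
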